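\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\title{Contact mapping classes of overtwisted contact manifolds:\\ a classification up to pseudo-isotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ex*}{Example}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tK}{\widetilde{\mathcal{K}}}
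\newcommand{\tpi}{\widetilde{\pi}_0}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\maketitle

\begin{abstract}
We classify the contactomorphisms of every closed overtwisted contact manifold of dimension at least $5$ up to symplectic pseudo-isotopy: the only obstructions are formal. We also find, in all odd dimensions at least $3$, smoothly trivial contact mapping classes of infinite order on overtwisted manifolds, and we determine the order of the classes constructed by Gironella.
\end{abstract}

\section{Introduction}

Let $(V^{2n+1},\xi)$ be a closed connected co-oriented contact manifold, with $n\geq1$. Denote by $\D(V)$ its group of orientation-preserving diffeomorphisms and by $\D(V,\xi)$ its group of co-orientation-preserving contactomorphisms. We are interested in the contact mapping classes that smooth topology does not see, that is, in the group
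\[
\K(V,\xi)=\ker\big(\pi_0\D(V,\xi)\to\pi_0\D(V)\big).
\]

By Gray's theorem, the action of $\D(V)$ on the space $\Xi(V)$ of contact structures gives a fibration (see Giroux and Massot \cite{GM}), hence an exact sequence
\begin{equation}\label{EqGray}
\pi_1\D(V)\to\pi_1(\Xi(V),\xi)\to\pi_0\D(V,\xi)\to\pi_0\D(V)\to\pi_0\Xi(V).
\end{equation}
One would like to replace $\Xi(V)$ here by the space $\A(V)$ of almost contact structures, i.e.\ of co-oriented hyperplane fields with a conformal class of symplectic forms inducing the orientation of $V$. Up to homotopy, $\A(V)$ is the space of sections of a bundle with simply connected fiber $\Gamma=SO(2n+1)/U(n)$, so it can be studied by obstruction theory. We call a contactomorphism $f$ \emph{formally trivial} if there is a smooth isotopy $f_t$ from $\Id$ to $f$ such that the loop $f_t^*\xi$ is contractible in $\A(V)$.

For tight manifolds, non-trivial elements of $\K(V,\xi)$ were found in all dimensions by Massot and Niederkr\"uger \cite{MN}, and elements of infinite order by Gironella \cite{Gir18}.

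For overtwisted manifolds, the h-principle of Eliashberg \cite{Eli} and of Borman, Eliashberg and Murphy \cite{BEM} applies to families that keep an overtwisted disk fixed. A contactomorphism has no reason to do so, and the difficulty is real: by work of Chekanov and Vogel \cite{Vog}, one overtwisted $3$-sphere has a formally trivial contactomorphism which is not contact-isotopic to the identity. On the other hand, Fern\'andez \cite{Fer} proves a complete h-principle for the overtwisted $3$-manifolds that violate the Thurston--Bennequin inequality; see also Farias, Fern\'andez, Presas and S\'anchez-Arellano \cite{FFPS}. These methods are $3$-dimensional.

In higher dimensions, Gironella \cite[Theorem 1.1]{Gir17} shows that $\K(V,\xi)\neq1$ for certain overtwisted structures on products $\Sph^1\times W$. His examples are deck transformations, so they have finite order. Fern\'andez and Gironella \cite{FG} and Taylor \cite{Tay} find infinite cyclic subgroups in higher homotopy groups of $\D(V,\xi)$. All of these results are lower bounds. To our knowledge, nothing has been proven in the other direction for arbitrary contactomorphisms of a closed overtwisted manifold of dimension at least $5$.

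In this article we give a complete answer, for all such manifolds, up to symplectic pseudo-isotopy. This is the equivalence relation of Cieliebak and Eliashberg \cite[Section 14.5]{CE}, also used in \cite{MN}, and we recall it now.

Fix a contact form $\alpha$ and let $SV=(\R\times V,\ \omega=d(e^r\alpha))$ be the symplectization. A contactomorphism $f$ lifts to a diffeomorphism $Sf$ of $SV$ preserving $e^r\alpha$. A \emph{pseudo-isotopy} is a diffeomorphism $F$ of $\R\times V$ which is the identity for $r\ll0$ and has the form $(r,x)\mapsto(r+h(x),F_+(x))$ for $r\gg0$. We call $F_+$ its \emph{top}. If $F^*\omega=\omega$, then $F$ is called \emph{symplectic}; in that case $F_+$ is a contactomorphism and $F=SF_+$ for $r\gg0$. Let $\tpi\D(V)$ be the quotient of $\D(V)$ by the tops of pseudo-isotopies, and $\tpi\D(V,\xi)$ the quotient of $\D(V,\xi)$ by the tops of symplectic ones. Cutting off the Hamiltonian lift of a contact isotopy shows that $\tpi\D(V,\xi)$ is a quotient of $\pi_0\D(V,\xi)$.

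Every pseudo-isotopy $F$ defines a path $a(F)$ in $\A(V)$ from $\xi$ to $F_+^*\xi$. Its value at time $r$ is the kernel of $\iota_{\partial_r}F^*\omega$ on $\{r\}\times V$, endowed with the restriction of $F^*\omega$. If $F_+$ is a contactomorphism, this path is a loop, and we denote its class by $\tau(F)\in\pi_1(\A(V),\xi)$. In particular, $\tau$ is defined on the group $\D_c(\R\times V)$ of compactly supported diffeomorphisms. Our main result is the following.

\begin{thm}\label{ThmMain}
Let $(V,\xi)$ be a closed connected overtwisted contact manifold of dimension at least $5$. A contactomorphism $f$ is symplectically pseudo-isotopic to the identity if and only if it is the top of a smooth pseudo-isotopy $F$ with $\tau(F)=1$. This is the case, in particular, if $f$ is formally trivial. Moreover, there is an exact sequence
\[
\pi_0\D_c(\R\times V)\xrightarrow{\tau}\pi_1(\A(V),\xi)\xrightarrow{\partial}\tpi\D(V,\xi)\to\tpi\D(V)\to\pi_0\A(V),
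\]
and each class in the image of $\partial$ contains a contactomorphism which is smoothly isotopic to the identity.
\end{thm}

Thus $\tK(V,\xi)=\ker\big(\tpi\D(V,\xi)\to\tpi\D(V)\big)$ is the quotient of $\K(V,\xi)$ by symplectic pseudo-isotopy, and it is isomorphic to the cokernel of $\tau$, whose definition involves no contact geometry.

\begin{remark*}
The strongest statement one could hope for is that, in dimension at least $5$, formally trivial contactomorphisms of overtwisted manifolds are contact-\emph{isotopic} to the identity. We neither prove nor disprove this; Proposition \ref{PropIsotopy} below is a partial result. Theorem \ref{ThmMain} does show that no invariant of symplectic pseudo-isotopy can detect a counterexample. We also do not know whether Theorem \ref{ThmMain} holds in dimension $3$.
\end{remark*}

We then compute the size of these groups. As in \cite{Gir17}, a class in $H^2(V;\Z)$ is \emph{atoroidal} if it vanishes on every map $\T^2\to V$, and \emph{toroidal} otherwise.

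\begin{thm}\label{ThmRank}
Let $(V^{2n+1},\xi)$ be a closed connected overtwisted contact manifold, and let $N=\sum_{4i+1<2n+1}b_{4i+1}(V)$, where $b_q$ is the $q$-th Betti number.
\begin{enumerate}[label=\roman*.]
\item If the odd Chern classes $c_1(\xi),c_3(\xi),\dots$ are torsion, there is a surjective homomorphism $\K(V,\xi)\to\Z^N$ which is invariant under symplectic pseudo-isotopy.
\item If moreover $n$ is even, the induced map $\tK(V,\xi)\to\Z^N$ has finite kernel.
\item If $\dim V=5$, then, for any overtwisted $\xi$, the group $\tK(V,\xi)$ is a quotient of $H^1(V;\Z)$. It is isomorphic to $H^1(V;\Z)$ if $c_1(\xi)$ is atoroidal.
\end{enumerate}
\end{thm}

\begin{ex*}
By \cite{BEM}, a stably parallelizable $V$ has an overtwisted structure with trivial Chern classes. Connected sums of copies of $\Sph^1\times\Sph^{2n}$ thus give, in every odd dimension at least $3$, groups $\K(V,\xi)$ with free abelian quotients of arbitrary rank. For $n\geq3$, the manifold $\Sph^5\times\Sph^{2n-4}$ gives simply connected examples with elements of infinite order.

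In the other direction, $\tpi\D(\Sph^5)$ is the group of homotopy $6$-spheres, which is trivial \cite{KM}. Hence \emph{every} element of $\D(\Sph^5,\xi)$, with $\xi$ overtwisted, is symplectically pseudo-isotopic to the identity.
\end{ex*}

Next we come back to the setting of \cite[Theorem 1.1]{Gir17}. Write $\Sph^1=\R/\Z$. For a compact space $W$, let $K^{-1}(W)$ be the kernel of the restriction $K(\Sph^1\times W)\to K(\{0\}\times W)$ in complex K-theory. For a complex bundle $\eta$ over $W$, let $\Fl(\eta)\subset K^{-1}(W)$ be the subgroup of the classes $[v^*\eta]-[\pr^*\eta]$, where $\pr$ is the projection to $W$ and $v\colon\Sph^1\times W\to W$ is any map with $v(0,\cdot)=\Id$.

\begin{thm}\label{ThmDeck}
Let $\xi$ be a contact structure on $V=\Sph^1\times W$, with $W$ closed and connected, and let $\xi_W=\xi|_{\{0\}\times W}$. Let $d$ be the order of $[\xi]-[\pr^*\xi_W]$ in $K^{-1}(W)/\Fl(\xi_W)$, with $d=0$ if it is infinite. For $k\geq2$, let $\pi_k(s,p)=(ks,p)$, and consider the contactomorphism $f(s,p)=(s+\frac1k,p)$ of $(V,\pi_k^*\xi)$.
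\begin{enumerate}[label=\roman*.]
\item If $f^j$ is symplectically pseudo-isotopic to the identity, then $\gcd(k,d)$ divides $j$.
\item Suppose, as in \cite{Gir17}, that $c_1(\xi)$ is toroidal and $c_1(\pi_k^*\xi)-k\,c_1(\xi)$ is atoroidal. Then $d=0$, so $f$ has order exactly $k$ in both $\pi_0\D(V,\pi_k^*\xi)$ and $\tpi\D(V,\pi_k^*\xi)$.
\item If $\xi$ is overtwisted, then $f^j$ is contact-isotopic to the identity if and only if it is formally trivial. If moreover $\dim V=5$ and $c_1(\xi)$ is atoroidal, then $f$ is contact-isotopic to the identity.
\end{enumerate}
\end{thm}

Under the hypothesis of point ii, the conclusion of \cite{Gir17} is that $f$ is not contact-isotopic to the identity. Point iii shows that toroidality is necessary for that conclusion for overtwisted $\xi$ in dimension $5$. It follows from the next criterion.

\begin{prop}\label{PropIsotopy}
Let $f$ be a formally trivial contactomorphism of a closed connected overtwisted manifold $(V,\xi)$ of any dimension.
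\begin{enumerate}[label=\roman*.]
\item If there are overtwisted balls $B_1,B_2$ with $B_2\cap(B_1\cup f(B_1))=\emptyset$, then $f$ is contact-isotopic to the identity.
\item In every connected cover of $V$ of sufficiently large finite degree, $f$ has a lift which is contact-isotopic to the identity.
\end{enumerate}
\end{prop}

Here an \emph{overtwisted ball} is a smoothly embedded closed ball whose interior contains an overtwisted disk. Every overtwisted manifold contains two disjoint ones, by \cite[Corollary 1.4]{BEM}.

\paragraph{Outline}
Section \ref{SecMain} proves Theorem \ref{ThmMain}. We first make a formally trivial contactomorphism equal to the identity on a small ball. Over this ball we insert into $SV$ a Weinstein cobordism of Casals, Murphy and Presas \cite{CMP}. This creates, at the negative end only, an overtwisted disk that the contactomorphism does not move. Flexibility then shows that the modified manifold is still $SV$. Section \ref{SecChern} proves Theorem \ref{ThmRank}, and Section \ref{SecCovers} proves Proposition \ref{PropIsotopy} and Theorem \ref{ThmDeck}.

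\section{Proof of Theorem \ref{ThmMain}}\label{SecMain}

We use the following five results.
\begin{enumerate}[label=(\Alph*)]
\item\label{FactBEM} \cite[Theorem 1.2]{BEM}. Let $(M,\zeta)$ be a closed contact manifold, $A\subset M$ a closed, possibly empty, subset with connected complement, and $\Delta\subset M\setminus A$ an overtwisted disk. The space of contact structures equal to $\zeta$ near $A\cup\Delta$ includes as a weak homotopy equivalence into the corresponding space of almost contact structures. Also, overtwisted structures that are homotopic in $\A(M)$ are homotopic in $\Xi(M)$.
\item\label{FactLoose} \cite{MNPS}, \cite[Section 1]{BEM}. In a connected contact manifold of dimension at least $5$, a Legendrian sphere with overtwisted complement is loose.
\item\label{FactCMP} \cite[Section 8]{CMP}; see also \cite{Laz}. For $n\geq2$, there is a Weinstein cobordism diffeomorphic to $[0,1]\times\Sph^{2n+1}$ whose negative boundary is overtwisted and whose positive boundary is the standard contact sphere.
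\item\label{FactHcob} \cite[Corollary 14.2]{CE}. A flexible Weinstein structure on a product cobordism of dimension at least $6$ is Weinstein homotopic to one without critical points. \emph{Flexible} means that the cobordism splits into elementary ones in which the Legendrian attaching spheres form loose links.
\item\label{FactPseudo} \cite[Theorem 14.23]{CE}. On a closed contact manifold of dimension at least $5$, every pseudo-isotopy can be joined to a symplectic one by a path of pseudo-isotopies (whose tops may vary).
\end{enumerate}

Let $\PP$ be the group of pseudo-isotopies $F$ such that $F_+$ is a contactomorphism and $F=SF_+$ for $r\gg0$. It contains the symplectic pseudo-isotopies, and the kernel of $F\mapsto F_+$ on $\PP$ is $\D_c(\R\times V)$. The theorem follows from three lemmas.

\begin{lemma}\label{LemmaTau}
Let $(V,\xi)$ be a closed connected contact manifold.
\begin{enumerate}
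\item The map $\tau\colon\PP\to\pi_1(\A(V),\xi)$ is a homomorphism, and it is trivial on symplectic pseudo-isotopies. Any pseudo-isotopy whose top is a contactomorphism has the same top and the same $\tau$ as some element of $\PP$.
\item If $H^u$, $u\in[0,1]$, is a path of pseudo-isotopies from $\Id$ to $H^1\in\PP$, then $\tau(H^1)$ is the class of the loop $(H^u_+)^*\xi$. Every smooth isotopy from $\Id$ to a contactomorphism is the top of such a path.
\item If $\xi$ is overtwisted, every element of $\pi_1(\A(V),\xi)$ equals $\tau(F)$ for some $F\in\PP$ with $F_+$ smoothly isotopic to the identity.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LemmaLocal}
Let $f\in\D(V,\xi)$ be formally trivial and let $p\in V$. There are an open neighborhood $O$ of $p$ and a smooth isotopy $g_t$, with $g_0=\Id$ and $g_t|_O=\Id$, such that $g_1$ is a contactomorphism contact-isotopic to $f$ and the loop $g_t^*\xi$ is contractible among almost contact structures equal to $\xi$ on $O$.
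\end{lemma}

\begin{lemma}\label{LemmaInsert}
Let $(V,\xi)$ be closed, connected and of dimension at least $5$, and let $O$ be a non-empty open subset such that $V\setminus\overline O$ is overtwisted. There are
\begin{itemize}
\item a closed ball $E\subset O$,
\item a closed contact manifold $(V',\xi')$ which contains $(V\setminus E,\xi)$ as an open subset and has an overtwisted disk $\Delta$ disjoint from this subset,
\item a contactomorphism $h\colon(V',\xi')\to(V,\xi)$,
\end{itemize}
with the following property. Let $g\in\D(V,\xi)$ be the identity on $O$, and let $g'$ be the extension of $g|_{V\setminus E}$ to $V'$ by the identity. Then $g$ and $hg'h^{-1}$ have the same class in $\tpi\D(V,\xi)$.
\end{lemma}

Lemma \ref{LemmaInsert} is the main point. The gluing in its proof is the vertical connected sum of \cite{CMP}. The use of flexible h-cobordisms to identify symplectizations is due to Courte \cite{Cou}, and the idea of treating flexibilization as a natural operation appears in Lazarev, Sylvan and Tanaka \cite{LST}. Point 3 of Lemma \ref{LemmaTau} is essentially known; see Casals, del Pino and Presas \cite{CPP} and Taylor \cite{Tay}.

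We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof (Theorem \ref{ThmMain})]
Suppose first that $f$ is formally trivial. Apply Lemma \ref{LemmaLocal} at a point outside some overtwisted ball, and shrink $O$ so that $V\setminus\overline O$ is overtwisted. Then apply Lemma \ref{LemmaInsert} to $O$. Note that $V\setminus O$ is a compact subset of $V\setminus E\subset V'$.

The isotopy $g_t$ therefore extends by the identity to an isotopy $g_t'$ of $V'$. In the same way, the contraction of $g_t^*\xi$ extends by $\xi'$ to a contraction of the loop $(g'_t)^*\xi'$ in $\A(V')$ which is constant near $\Delta$. By \ref{FactBEM}, this loop is contractible in $\Xi(V')$. By the sequence \eqref{EqGray}, $g_1'$ is contact-isotopic to the identity, and hence so is $hg_1'h^{-1}$. We conclude that
\[
[f]=[g_1]=[hg_1'h^{-1}]=1\quad\text{in }\tpi\D(V,\xi).
\]

Now let $f=F_+$ with $\tau(F)=1$. By point 1 of Lemma \ref{LemmaTau} we may assume $F\in\PP$. By \ref{FactPseudo}, there is a symplectic pseudo-isotopy $G$ such that $G^{-1}F\in\PP$ is joined to $\Id$ by a path of pseudo-isotopies. Since $\tau(G^{-1}F)=1$, point 2 of Lemma \ref{LemmaTau} shows that $G_+^{-1}f$ is formally trivial. By the first step, $[f]=[G_+]=1$. The converse implication holds because $\tau$ is trivial on symplectic pseudo-isotopies.

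The homomorphism $\tau$ is surjective on $\PP$, and we have just shown that $F\mapsto[F_+]$ is trivial on its kernel. So $\partial(\tau(F))=[F_+]$ defines a homomorphism $\partial$. By point 3 of Lemma \ref{LemmaTau}, its values have representatives smoothly isotopic to the identity.

We check exactness. We have $\partial(\tau(F))=1$ exactly when $G^{-1}F\in\D_c(\R\times V)$ for some symplectic $G$, and then $\tau(F)=\tau(G^{-1}F)$. Hence $\ker\partial=\tau(\D_c(\R\times V))$. By point 1 of Lemma \ref{LemmaTau}, the image of $\partial$ consists of the classes of all contactomorphisms that are tops of smooth pseudo-isotopies. The last map, $[\phi]\mapsto[\phi^*\xi]$, is well defined because of the paths $a(F)$. If $\phi^*\xi$ is homotopic to $\xi$ in $\A(V)$, then $\phi$ is isotopic to a contactomorphism by \ref{FactBEM} and Gray's theorem.
\end{proof}

\begin{proof}[Proof (Lemma \ref{LemmaTau})]
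For a function $b$ on $V$, choose $\chi\colon\R\to[0,1]$ equal to $0$ for $r\ll0$ and to $1$ for $r\gg0$, with $|\chi'|\max|b|<1$. Then $R_b^u(r,x)=(r+u\chi(r)b(x),x)$, $u\in[0,1]$, is a path of pseudo-isotopies with top $\Id$.

1. If $F$ is symplectic, $a(F)$ is constant. If $F_+$ is a contactomorphism, then $FR^1_b\in\PP$ for a suitable $b$, and $\tau(FR^u_b)$ does not depend on $u$. Now let $F,G\in\PP$. Conjugating either of them by translations in $r$ changes none of $\tau(F)$, $\tau(G)$, $\tau(FG)$. So we may assume that $F^*\omega=\omega$ on $\{r\geq0\}$ and $G=\Id$ on $\{r\leq0\}$. Then $(FG)^*\omega$ equals $F^*\omega$ on $\{r\leq0\}$ and $G^*\omega$ on $\{r\geq0\}$, so $a(FG)$ is the concatenation of $a(F)$ and $a(G)$.

2. The paths $a(H^u)$ fill a square in $\A(V)$. Its sides $u=0$ and $r\ll0$ are constant, and the other two are $a(H^1)$ and $(H^u_+)^*\xi$. This proves the first claim. Given an isotopy $f_u$ from $\Id$ to a contactomorphism $f$, write $f^*\alpha=e^{-b}\alpha$, and let $H^u$ be $R^u_b$ followed by $(r,x)\mapsto(r,f_{u\chi(r)}(x))$.

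3. Let $B$ be an overtwisted ball. The restriction $\A(V)\to\A(B)$ is a Serre fibration whose base, being homotopy equivalent to $\Gamma$, is simply connected. So every loop at $\xi$ is homotopic to one which is constant on $B$, and then, by \ref{FactBEM}, to a loop of contact structures. By Gray's theorem, the latter is $f_t^*\xi$ for a smooth isotopy $f_t$ starting at $\Id$. Now apply point 2.
\end{proof}

\begin{proof}[Proof (Lemma \ref{LemmaLocal})]
Let $\xi_z$, $z\in D^2$, be a smooth family of almost contact structures which restricts to the loop $f_t^*\xi$ on $\partial D^2=\R/\Z$. Let $z_0$ be the point $t=0$.

The group $GL^+(T_pV)$ acts transitively on the linear almost contact structures of $T_pV$, and $D^2$ contracts onto $z_0$. So there are linear maps, depending smoothly on $z$ and equal to $\Id$ at $z_0$, which pull $\xi_z(p)$ back to $\xi(p)$. Along each segment from $z_0$ they form a linear isotopy. Cutting off these isotopies in a chart gives diffeomorphisms $\psi_z$ fixing $p$, with $\psi_{z_0}=\Id$, such that $\eta_z=\psi_z^*\xi_z$ agrees with $\xi$ at $p$.

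For $z\in\partial D^2$, choose contact forms $\alpha_z$ for $\eta_z$, with $\alpha_z(p)=\alpha(p)$ and $\alpha_{z_0}=\alpha$. The forms $(1-u)\alpha+u\alpha_z$ are contact near $p$ and define the same linear almost contact structure at $p$. Their Gray vector field vanishes at $p$. After cutting it off, we get isotopies, trivial for $z=z_0$, which fix $p$ and $\xi(p)$, and whose time-one maps pull $\eta_z$ back to $\xi$ near $p$. We compose $\psi_z$ with these isotopies over a collar of $\partial D^2$. We may thus assume in addition that $\eta_z=\xi$ on a fixed neighborhood of $p$ for all $z\in\partial D^2$.

Near $p$, all the $\eta_z$ are uniformly close to $\xi$. A linear interpolation of defining forms, supported near $p$, makes them equal to $\xi$ on a smaller neighborhood $O$ and changes nothing for $z\in\partial D^2$.

Gray's theorem, applied to the boundary loop $\eta_t$, gives an isotopy $g_t$ with $g_0=\Id$, $g_t|_O=\Id$ and $g_t^*\xi=\eta_t$. Since also $(f_t\psi_t)^*\xi=\eta_t$, the maps $f_t\psi_tg_t^{-1}$ form a contact isotopy from $\Id$ to $fg_1^{-1}$.
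\end{proof}

\begin{proof}[Proof (Lemma \ref{LemmaInsert})]
For a subset $A$ of a contact manifold, $SA$ denotes the part of the symplectization lying over $A$.

\emph{Step 1: a modification $X$ of $SV$.}
Let $C$ be the cobordism of \ref{FactCMP}, with Liouville field $Z$ and Lyapunov function $\varphi$. After a Weinstein homotopy, we may assume that $\varphi$ is Morse and that its critical points of index $n+1$ lie above all the others. This is the usual reordering of handles \cite[Chapter 12]{CE}, and it does not change the contact boundaries up to contactomorphism. Let $\widehat C$ be the completion of $C$ at both ends. Extend $\varphi$ to it without new critical points, so that $d\varphi(Z)>0$ on the ends and $d\varphi(Z)=1$ outside a compact set.

Fix an overtwisted disk $\Delta\subset\partial_-C$. The orbits of $Z$ that start on $\partial_-C$ and do not reach $\partial_+C$ lie in the stable manifolds of the critical points, which have positive codimension. So some orbit $\ell$ goes from $\partial_-C\setminus\Delta$ to a point $q\in\partial_+C=\Sph^{2n+1}$. Let $B\subset\Sph^{2n+1}$ be a closed round ball centered at $q$, so small that all orbits through $B$ cross $\partial_-C\setminus\Delta$. The flow of $Z$ identifies $SB$ with a closed subset of $\widehat C$, preserving the Liouville forms.

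Let $E=\Sph^{2n+1}\setminus\Int B$. Since $\Sph^{2n+1}\setminus\{q\}$ is the standard contact $\R^{2n+1}$, rescaling and Darboux's theorem let us identify an open neighborhood $U$ of $E$ with an open subset of $O$. Put
\[
C^\circ=\widehat C\setminus S(\Int B),\qquad X=S(V\setminus\Int E)\cup_{S(\partial E)}C^\circ .
\]
The set $S(U\setminus\Int E)$ lies both in $SV$ and in $\widehat C$, with the same Liouville form. So $X$ is a smooth manifold with a Liouville form, and we still call its complete Liouville field $Z$.

Let $\rho\colon V\to[0,1]$ be equal to $1$ near $E$ and compactly supported in $U$. Define $\varphi_X=\varphi$ on $C^\circ$, and $\varphi_X=\rho\varphi+(1-\rho)r$ on $S(V\setminus\Int E)$. On the latter set $Z=\partial_r$ and $d\rho(Z)=0$, so $d\varphi_X(Z)>0$; moreover $\varphi_X-r$ is bounded there. Hence $\varphi_X$ is a proper Lyapunov function for $Z$. For $T$ large, $X_0=\{|\varphi_X|\leq T\}$ is a Weinstein cobordism with completion $X$.

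By construction, the positive boundary of $X_0$ is $(V,\xi)$. Let $(V',\xi')$ be its negative boundary. It is obtained by gluing $V\setminus\Int E$ to the complement of an open ball in $\partial_-C$, and this complement contains $\Delta$ in its interior.

\emph{Step 2: $X_0$ is a product.}
The flow lines of $Z$ give a product structure on $X_0\cap S(V\setminus\Int E)$. The other piece, $X_0\cap C^\circ$, is diffeomorphic to the complement in $C$ of a tubular neighborhood of the arc $\ell$. It is a cobordism between two balls, and its lateral boundary is already a product. It is simply connected by general position. By excision, its homology relative to the lower ball is $H_*(C,\partial_-C)=0$. As $2n+2\geq6$, the relative h-cobordism theorem \cite{Sma} extends the product structure over this piece.

\emph{Step 3: $X_0$ is flexible.}
Cut $X_0$ along regular levels into pieces with one critical value each. Let $M$ be the negative boundary of a piece containing critical points of index $n+1$, and let $\Lambda\subset M$ be the attaching link. The manifold $V$ is obtained from $M$ by surgeries on $n$-spheres only, so $M$ is connected.

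Every orbit in $S(V\setminus E)$ crosses $M$ exactly once and converges to no critical point. So $M\cap S(V\setminus E)$ is disjoint from $\Lambda$ and contactomorphic to $V\setminus E$, which is overtwisted. By \ref{FactLoose}, each component of $\Lambda$ is loose in the complement of the others, i.e.\ $\Lambda$ is a loose link.

\emph{Step 4: $X$ is $SV$.}
By \ref{FactHcob}, the Liouville form of $X_0$ is homotopic, through Liouville cobordism structures, to that of a Weinstein cobordism without critical points. The completion of the latter is a symplectization. The completions form a smooth family of Liouville forms $\lambda_t$ on $X$, equal to $e^r\alpha_t^\pm$ on two fixed cylindrical ends.

Define $Y_t$ by $\iota_{Y_t}d\lambda_t=-\dot\lambda_t$. On the ends, $Y_t$ is invariant under translation in $r$. So its flow exists for $t\in[0,1]$ and preserves $\partial_r$ outside a compact set. By Moser's argument, the time-one map is a symplectomorphism from $X$ to a symplectization. Outside a compact set it preserves the Liouville fields, hence the Liouville forms. Near each end it is therefore the lift of a contactomorphism.

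After composing with the lift of a contactomorphism, we obtain a symplectomorphism $\Psi\colon X\to SV$ which is the identity near the positive end. Near the negative end it is the lift of a contactomorphism $h\colon V'\to V$.

\emph{Step 5: conclusion.}
Let $g\in\D(V,\xi)$ be the identity on $O\supset U$. Define $\widehat g\colon X\to X$ as $Sg$ on $S(V\setminus\Int E)$ and as the identity on $C^\circ$. It preserves the Liouville form. It equals $Sg$ near the positive end and $Sg'$ near the negative end. Hence, with $k=hg'h^{-1}$, the map
\[
\Psi\circ\widehat g\circ\Psi^{-1}\circ(Sk)^{-1}
\]
is a symplectic pseudo-isotopy with top $gk^{-1}$.
\end{proof}

\section{Examples from Chern classes and the h-principle}\label{SecChern}

We now estimate the group
\[
\mathcal Q=\pi_1(\A(V),\xi)\big/\tau(\D_c(\R\times V))
\]
for overtwisted $\xi$. The subgroup is normal, because $\D_c(\R\times V)$ is normal in $\PP$ and $\tau$ is surjective on $\PP$. By Lemma \ref{LemmaTau}, in every dimension the rule $[F_+]\mapsto[\tau(F)]$ defines a surjection $\K(V,\xi)\to\mathcal Q$, invariant under symplectic pseudo-isotopy. By Theorem \ref{ThmMain}, it induces an isomorphism $\tK(V,\xi)\simeq\mathcal Q$ in dimension at least $5$.

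Section \ref{SubSecBundle} describes the invariant with which we detect elements of $\mathcal Q$; related formal invariants are used in \cite{Gir18,FG}. Section \ref{SubSecRank} contains the proof of Theorem \ref{ThmRank}.

\subsection{The vector bundle of a loop}\label{SubSecBundle}

A loop $\gamma$ in $\A(V)$ based at $\xi$ defines a complex vector bundle $\xi_\gamma$ over $\Sph^1_t\times V$. Concatenation of loops corresponds to composition of clutching maps, so
\[
\kappa\colon\pi_1(\A(V),\xi)\to K^{-1}(V),\qquad\kappa(\gamma)=[\xi_\gamma]-[\pr^*\xi],
\]
is a homomorphism. We write $dt$ for the generator of $H^1(\Sph^1_t;\Z)$, and define $x_j(\gamma)\in H^{2j-1}(V;\Q)$ by $\ch_j(\kappa(\gamma))=dt\cup x_j(\gamma)$.

\begin{lemma}\label{LemmaFlux}
Let $(V,\xi)$ be any closed connected contact manifold, and suppose that $[\gamma]\in\tau(\D_c(\R\times V))$. Then $\xi_\gamma\oplus\CC\simeq u^*\xi\oplus\CC$ for some $u\colon\Sph^1\times V\to V$ with $u(0,\cdot)=\Id$.

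This applies to $\gamma=(f_t^*\xi)_t$ whenever $f_t$ is a smooth isotopy from $\Id$ to the top of a symplectic pseudo-isotopy.
\end{lemma}

\begin{lemma}\label{LemmaSpan}
If the odd Chern classes of $\xi$ are torsion, the values of $x=(x_1,x_3,\dots)$ on $\pi_1(\A(V),\xi)$ span $\bigoplus_{j\text{ odd},\,j\leq n}H^{2j-1}(V;\Q)$.
\end{lemma}

\begin{proof}[Proof (Lemma \ref{LemmaFlux})]
Let $\gamma=a(\Theta)$, with $\Theta$ supported in $(-R,R)\times V$. Identifying the ends of $[-R,R]$, we view $\Theta$ as a diffeomorphism of $\Sph^1\times V$. The forms $e^{-r}\Theta^*\omega$ and $e^{-r}\omega$ descend to non-degenerate forms on $T(\Sph^1\times V)$.

For the first form, $\xi_\gamma$ is a symplectic subbundle, and its orthogonal has rank $2$ and contains $\partial_r$. So this symplectic bundle is $\xi_\gamma\oplus\CC$. Likewise, the second one is $\pr^*\xi\oplus\CC$. The differential of $\Theta$ is conformally symplectic from the first to the second, so $u=\pr\circ\Theta$ has the required property.

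For the last claim, take $H^1\in\PP$ with top $f_1$ and $\tau(H^1)=[\gamma]$, and a symplectic $G$ with top $f_1$. Then $G^{-1}H^1$ has compact support and $\tau(G^{-1}H^1)=[\gamma]$.
\end{proof}

\begin{proof}[Proof (Lemma \ref{LemmaSpan})]
We use a parametric version of the construction in \cite[Lemma 4.2]{Gir17}. Let $Y=\Sph^1\times V$ and $Y_0=\{0\}\times V$. Let $T=\pr^*(\xi\oplus\CC)$; its underlying real bundle is $\pr^*(TV\oplus\R)$. Since $\Gamma=SO(2n+2)/U(n+1)$, a loop at $\xi$ is the same, up to homotopy, as a complex structure on this real bundle which agrees with the given one over $Y_0$.

Take classes $y_j\in H^{2j-1}(V;\Q)$ for odd $j\leq n+1$. The Chern character is a rational isomorphism. So there are an integer $m>0$ and a map $b\colon V\to U(l)$ such that the bundle $L$ over $Y$ with clutching map $b$ has $\ch(L)=l+m\sum_j dt\cup y_j$. Let $L'$ have clutching map $b^{-1}$. The trivialization of $L\oplus L'$ over $Y_0$ extends to $Y$.

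Hence $T\oplus L\oplus\overline{L'}$ defines a complex structure $J$ on the real bundle $T\oplus\R^{4l}$. Over $Y_0$, it is the sum of the given structure on $T$ and a constant one. We have
\[
\ch(J)=\ch(T)+2l+2m\sum_j dt\cup y_j .
\]
All products of the classes $dt\cup y_j$ vanish, so Newton's formulas give, rationally,
\[
c_{n+1}(J)=2m\,dt\cup\sum_{j\text{ odd},\,j\leq n+1}(j-1)!\;c_{n+1-j}(\xi)\cup y_j .
\]
If $n$ is odd, this vanishes by hypothesis. If $n$ is even, we choose $y_{n+1}$ so that it vanishes. In both cases the $y_j$ with $j\leq n$ remain arbitrary.

It remains to remove $\R^{4l}$, one complex line at a time. Consider an orthogonal complex structure $J$ on $Q\oplus\R e_1\oplus\R e_2$, where $Q$ has rank $2q\geq2n+2$ and $Je_1=e_2$ over $Y_0$. Both $Je_1$ and $e_2$ are sections of the $\Sph^{2q}$-bundle of $Q\oplus\R e_2$. If they are homotopic relative to $Y_0$, then $J$ is homotopic relative to $Y_0$ to a split structure, because $J\mapsto Je_1$ is a fibration.

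For $2q>\dim Y$ there is no obstruction to such a homotopy. At the last step, $Q=T$, the only obstruction is a difference class $\delta\in H^{2n+2}(Y,Y_0;\Z)\simeq H^{2n+2}(Y;\Z)\simeq\Z$. Since $\chi(\Sph^{2n+2})=2$, the Euler classes of the orthogonal complements of the two sections differ by $\pm2\delta$. These Euler classes are $c_{n+1}(J)=0$ and $e(T)=0$. Hence $\delta=0$, and we get a loop $\gamma$ with $x_j(\gamma)=2m\,y_j$ for all odd $j\leq n$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmRank}}\label{SubSecRank}

i. For odd $j$, every monomial of $\ch_j(\xi)$ contains an odd Chern class, so $\ch_j(\xi)=0$. By Lemma \ref{LemmaFlux}, $x$ vanishes on $\tau(\D_c(\R\times V))$, so it is defined on $\mathcal Q$. Its image is finitely generated, because $K^{-1}(V)$ is. By Lemma \ref{LemmaSpan}, this image spans a $\Q$-vector space of dimension $N$. It is therefore isomorphic to $\Z^N$, and we compose with $\K(V,\xi)\to\mathcal Q$.

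ii. Filter $\pi_1(\A(V),\xi)$ by the normal subgroups of loops that are contractible over the successive skeleta of $V$. By obstruction theory, the successive quotients are subquotients of the groups $H^q(V;\pi_{q+1}\Gamma)$, with $q\leq2n+1$.

The rational homotopy of $U(n)$ has one generator in each degree $1,3,\dots,2n-1$, and that of $SO(2n+1)$ has one in each degree $3,7,\dots,4n-1$. The inclusion is a rational isomorphism in the degrees common to both lists. So, for $n$ even and $q\leq2n+1$, the group $\pi_{q+1}\Gamma$ has rank $1$ if $q=2j-1$ with $j\leq n$ odd, and is finite otherwise.

It follows that $\pi_1(\A(V),\xi)$, and hence its quotient $\tK(V,\xi)$, is polycyclic of Hirsch length at most $N$. The kernel of a surjection from such a group onto $\Z^N$ has Hirsch length $0$, so it is finite.

iii. Here $\Gamma=SO(6)/U(3)=\mathbb{CP}^3$, whose only non-trivial homotopy group in degrees at most $6$ is $\pi_2=\Z$. So the primary difference class is an isomorphism
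\[
\delta\colon\pi_1(\A(V),\xi)\to H^2(\Sph^1\times V,\{0\}\times V;\Z)=H^1(V;\Z).
\]
This proves the first claim. The image of $\pi_2\Gamma$ in $\pi_1U(2)$ has index $2$. Hence, with the appropriate sign convention,
\begin{equation}\label{EqDimFive}
c_1(\xi_\gamma)-\pr^*c_1(\xi)=2\,dt\cup\delta(\gamma).
\end{equation}
If $\delta(\gamma)\neq0$, the right-hand side is toroidal: evaluate it on the product of $\Sph^1$ with a loop on which $\delta(\gamma)$ is non-zero. If $c_1(\xi)$ is atoroidal and $[\gamma]\in\tau(\D_c(\R\times V))$, the left-hand side is $u^*c_1(\xi)-\pr^*c_1(\xi)$, which is atoroidal. So in this case $\tau(\D_c(\R\times V))$ is trivial. \qed

\begin{ex*}
The hypotheses on Chern classes cannot be dropped. Let $m\geq1$, and let $\xi$ be an overtwisted structure on $\T^2_{(s_1,s_2)}\times\Sph^3$ with $c_1(\xi)=2m\,ds_1\cup ds_2$. It exists by \cite[Lemma 4.2]{Gir17} and \cite{BEM}. Any $u$ as in Lemma \ref{LemmaFlux} satisfies $u^*ds_i\in ds_i+\Z\,dt$. By \eqref{EqDimFive}, $\delta$ maps $\tau(\D_c(\R\times V))$ into $m\,H^1(V;\Z)$. The loops of translations of $\T^2$ realize all of this subgroup. Hence $\tK(V,\xi)\simeq(\Z/m)^2$.
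\end{ex*}

\section{Examples from coverings}\label{SecCovers}

\subsection{Proof of Proposition \ref{PropIsotopy}}

The idea is to pass from one overtwisted disk to a disjoint one, as is done in dimension $3$ in \cite{Vog}; compare also \cite{CPP}.

i. Let $f_t$ be an isotopy from $\Id$ to $f$ whose loop $f_t^*\xi$ is contractible in $\A(V)$. The path of embeddings $f_t|_{B_1}$ starts and ends in $V\setminus B_2$. A space of embeddings of a ball is homotopy equivalent to a frame bundle, and $V\setminus B_2$ is connected and carries $\pi_1V$. So this path can be homotoped into $V\setminus B_2$ with fixed endpoints. By isotopy extension, we may thus assume that $f_t(B_1)\cap B_2=\emptyset$ for all $t$.

There is then an isotopy $\psi_t$, starting at $\Id$, which equals $f_t$ on $B_1$ and is the identity on a slightly larger ball $B_2^+\supset B_2$ disjoint from $B_1$. The square $(u,t)\mapsto\psi_u\psi_t^{-1}f_t$ shows that $f_t^*\xi$ is homotopic in $\Xi(V)$ to the concatenation $\gamma'\gamma''$ of the paths
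\[
\gamma'_t=\psi_t^*\xi,\qquad\gamma''_t=(\psi_1\psi_t^{-1}f_t)^*\xi .
\]
Here $\gamma'_t=\xi$ on $B_2^+$, and $\gamma''_t=f^*\xi=\xi$ on $B_1$.

Let $H$ be a contraction of $\gamma'\gamma''$ in $\A(V)$. Its restriction to $B_2^+$ contracts the loop $\gamma''|_{B_2^+}$. Extend this restriction to a homotopy of $\gamma''$ in $\A(V)$, with fixed endpoints and constant on $B_1$. It ends at a path $\beta$ equal to $\xi$ on $B_1\cup B_2^+$.

Following this homotopy backwards, and then $H$, we contract $\gamma'\beta$. The restriction of this contraction to $B_2^+$ is a homotopy followed by its reverse, so it is trivial in $\pi_2\A(B_2^+)$. Hence $\gamma'\beta$ is contractible in the fiber of $\A(V)\to\A(B_2^+)$.

Let $\Delta_i\subset\Int B_i$ be overtwisted disks. We apply \ref{FactBEM} three times.
\begin{itemize}
\item Relative to $B_2\cup\Delta_1$, the path $\beta$ is homotopic with fixed endpoints to a path $\beta'$ of contact structures.
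\item The paths $\beta'$ and $\gamma''$ are formally homotopic relative to $\Delta_1$, so they are homotopic in $\Xi(V)$.
\item The loop $\gamma'\beta'$ is formally contractible relative to $\Delta_2$, so it is contractible in $\Xi(V)$.
\end{itemize}
Thus $f_t^*\xi$ is contractible in $\Xi(V)$, and $f$ is contact-isotopic to the identity by \eqref{EqGray}.

ii. Choose disjoint overtwisted balls $B_1,B_2\subset V$. In the universal cover, a lift of $f(B_1)$ meets a finite number $N_0$ of lifts of $B_2$. In a connected cover of finite degree greater than $N_0$, lift the isotopy $f_t$ starting from the identity. Its endpoint $\widetilde f$ is formally trivial, because the contraction pulls back. If $\widetilde B_1$ is a lift of $B_1$, then $\widetilde f(\widetilde B_1)$ meets at most $N_0$ lifts of $B_2$. Apply point i with $\widetilde B_1$ and one of the other lifts of $B_2$. \qed

\subsection{Proof of Theorem \ref{ThmDeck}}

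The isotopy $(s,p)\mapsto(s+\frac{jt}{k},p)$ joins $\Id$ to $f^j$. Let $\gamma$ be the associated loop at $\pi_k^*\xi$. Its vector bundle is the pullback of $\xi$ by
\[
w\colon\Sph^1\times V\to V,\qquad w(t,s,p)=(ks+jt,p).
\]
Set $\theta=[\xi]-[\pr^*\xi_W]$, and write $c_1(\xi)=ds\cup a+\pr^*b$, with $a\in H^1(W;\Z)$ and $b=c_1(\xi_W)$.

i. Pulling back $\xi$ and subtracting $[\pr^*\xi_W]$ defines a homomorphism
\[
\pi_1\Map(W,V)=\Z\times\pi_1(\Map(W,W),\Id)\to K^{-1}(W),
\]
where the base point is the inclusion of $\{0\}\times W$. It sends the generator of $\Z$ to $\theta$, and the second factor onto $\Fl(\xi_W)$.

If $f^j$ is symplectically pseudo-isotopic to the identity, Lemma \ref{LemmaFlux} gives $u$ with $[w^*\xi]=[(\pi_k\circ u)^*\xi]$. Restricted to $s=0$, the maps $w$ and $\pi_k\circ u$ are loops in $\Map(W,V)$. Their $\Z$-components are $j$ and a multiple $km$ of $k$. Hence $(j-km)\theta\in\Fl(\xi_W)$, so $j\in k\Z+d\Z$.

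ii. We have $c_1(\pi_k^*\xi)-k\,c_1(\xi)=(1-k)\pr^*b$. So $b$ is atoroidal, and $c_1(\theta)=ds\cup a$ is toroidal. Every non-zero multiple of $\theta$ then has toroidal first Chern class. On the other hand, the first Chern class $v^*b-\pr^*b$ of an element of $\Fl(\xi_W)$ is atoroidal. Thus $d=0$. Since $f^k=\Id$, point i gives the order of $f$.

iii. A contact isotopy has a constant loop, so formal triviality is necessary. Conversely, choose two disjoint overtwisted balls of $(V,\xi)$, and let $B_1,B_2$ be lifts of them under $\pi_k$. As $f^j$ is a deck transformation, $B_2$ is disjoint from $B_1\cup f^j(B_1)$, and Proposition \ref{PropIsotopy} applies.

Finally, suppose that $\dim V=5$ and that $c_1(\xi)$ is atoroidal. Then so are its restriction $b$ and the class $ds\cup a$, which forces $a=0$. Hence $w^*c_1(\xi)$ is pulled back from $V$ by the projection. By \eqref{EqDimFive}, $\delta(\gamma)=0$, so $f$ is formally trivial. \qed

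\begin{remark*}
Point i also applies when $H^2(V;\Z)=0$. If all Chern classes of $\xi_W$ are torsion, then $\Fl(\xi_W)$ is a torsion group. So $d=0$ as soon as some Chern class of $\xi$, in any degree, is not torsion.
\end{remark*}

\begin{thebibliography}{99}

\bibitem{BEM} M.~S. Borman, Y.~Eliashberg, E.~Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015), 281--361.

\bibitem{CMP} R.~Casals, E.~Murphy, F.~Presas, \emph{Geometric criteria for overtwistedness}, J. Amer. Math. Soc. 32 (2019), 563--604.

\bibitem{CPP} R.~Casals, \'A.~del Pino, F.~Presas, \emph{Loose Engel structures}, Compos. Math. 156 (2020), 412--434.

\bibitem{CE} K.~Cieliebak, Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59 (2012). See also their survey \emph{Flexible Weinstein manifolds}, arXiv:1305.1635.

\bibitem{Cou} S.~Courte, \emph{Contact manifolds with exact symplectomorphic symplectizations}, Geom. Topol. 18 (2014), 1--15.

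\bibitem{Eli} Y.~Eliashberg, \emph{Classification of overtwisted contact structures on 3-manifolds}, Invent. Math. 98 (1989), 623--637.

\bibitem{FFPS} D.~Farias, E.~Fern\'andez, F.~Presas, G.~S\'anchez-Arellano, \emph{Convex disks with Legendrian boundary in overtwisted contact 3-manifolds}, arXiv:2501.09232.

\bibitem{Fer} E.~Fern\'andez, \emph{Strongly overtwisted contact 3-manifolds}, arXiv:2402.08204.

\bibitem{FG} E.~Fern\'andez, F.~Gironella, \emph{A remark on the contactomorphism group of overtwisted contact spheres}, arXiv:1910.01359.

\bibitem{Gir17} F.~Gironella, \emph{Examples of non-trivial contact mapping classes for overtwisted contact manifolds in all dimensions}, arXiv:1704.07278.

\bibitem{Gir18} F.~Gironella, \emph{Examples of contact mapping classes of infinite order in all dimensions}, arXiv:1809.07762.

\bibitem{GM} E.~Giroux, P.~Massot, \emph{On the contact mapping class group of Legendrian circle bundles}, Compos. Math. 153 (2017), 294--312.

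\bibitem{KM} M.~Kervaire, J.~Milnor, \emph{Groups of homotopy spheres: I}, Ann. of Math. 77 (1963), 504--537.

\bibitem{Laz} O.~Lazarev, \emph{Maximal contact and symplectic structures}, arXiv:1810.11728.

\bibitem{LST} O.~Lazarev, Z.~Sylvan, H.~L. Tanaka, \emph{Localization and flexibilization in symplectic geometry}, preprint (2022).

\bibitem{MN} P.~Massot, K.~Niederkr\"uger, \emph{Examples of non-trivial contact mapping classes in all dimensions}, arXiv:1504.03366.

\bibitem{MNPS} E.~Murphy, K.~Niederkr\"uger, O.~Plamenevskaya, A.~Stipsicz, \emph{Loose Legendrians and the plastikstufe}, Geom. Topol. 17 (2013), 1791--1814.

\bibitem{Sma} S.~Smale, \emph{On the structure of manifolds}, Amer. J. Math. 84 (1962), 387--399.

\bibitem{Tay} J.~Taylor, \emph{Relative h-principle and contact geometry}, arXiv:2210.03185.

\bibitem{Vog} T.~Vogel, \emph{Non-loose unknots, overtwisted discs, and the contact mapping class group of $S^3$}, Geom. Funct. Anal. 28 (2018), 228--288.

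\end{thebibliography}

\end{document}
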